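\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Paragraph}[1]{\smallskip\noindent\textbf{#1}.}
\newcommand{\Topic}[1]{\smallskip\noindent\emph{#1}.}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ART}{\mathrm{ART}}
\newcommand{\EXPTIME}{\textsc{ExpTime}}
\newcommand{\PTIME}{\textsc{PTime}}
\newcommand{\eps}{\varepsilon}

\title{Nested Weighted Automata over Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nested weighted automata (NWA) specify long-run averages of unbounded quantities, such as the time between a request and its grant.
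They have been analysed over graphs, where an optimizer makes all choices, and over Markov chains, where chance does.
We solve the optimization problem over Markov decision processes (MDPs), for deterministic NWA with non-negative weights and no bound on the number of active slave automata.
First, we show that the optimal expected value can be approximated in exponential time, with a matching lower bound.
For fixed slave automata the algorithm is polynomial in the size of the MDP and in the inverse of the relative error.
Second, we show that comparing the exact value with a rational number is undecidable, already for average response time with two request types.
With one request type the value is rational and computable.
The algorithm rests on a probabilistic use of the barriers that were introduced for bidirectional NWA.
\end{abstract}

\section{Introduction}

We study how to control a probabilistic system so as to minimize a long-run average specified by a nested weighted automaton.
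We determine what can be computed about the optimum, and at what cost.
Below we recall the formalism, describe the problem and the tool we bring to it, and list the results.

\Topic{Nested weighted automata}
In an NWA~\cite{nested}, a master automaton reads an infinite word and invokes slave automata.
Each slave reads a finite part of the word and returns the sum of its weights, and the master takes the long-run average of the returned values.
The standard example is average response time, where each request invokes a slave that counts the steps to the matching grant.
Ordinary weighted automata cannot express this property~\cite{nested}.

\Topic{The control problem}
For NWA with non-negative weights, the best behaviour of a finite graph can be compared with a threshold in exponential space~\cite{nested}.
For deterministic NWA, the expected value over a Markov chain is computable~\cite{prob}.
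A server that decides how to handle randomly arriving requests is neither a graph nor a Markov chain, but an MDP.
To our knowledge, no algorithm was known for the optimal expected value of an NWA over an MDP, even an approximate one.

The difficulty is that a controller must take into account how many slaves are active in each state, so the problem has infinitely many states.
Chance can make these numbers arbitrarily large.
They cannot simply be truncated, because a large group of slaves may wait for free and pay later.
Small numbers matter too, because one long-lived slave can change the average by a constant.

\Topic{Barriers}
Our starting point is an idea of Chatterjee, Henzinger and Otop~\cite{bidirectional}.
To decide emptiness of bidirectional NWA, they insert into a run short words, called \emph{barriers}, that terminate all active slaves and do not increase their multiplicities.
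A controller cannot insert a word, since chance may depart from it, but it can retry until it succeeds.
The failed attempts may invoke very many slaves, and the successful attempt terminates all of them.
What remains depends only on the barrier.
This gives the infinite-state process regeneration points that are as good as any state it could otherwise reach.

\Topic{Our contributions}
We consider deterministic NWA as defined in~\cite{nested}: slaves walk forward, and the long-run average is a limit superior. Weights are non-negative.
\begin{enumerate}
\item \emph{Approximation.} The optimal expected value can be approximated in exponential time (Theorem~\ref{th:approx}). Even deciding whether it is finite is \EXPTIME-complete (Theorem~\ref{th:finite}).
\item \emph{Fixed slaves.} The running time is exponential only in the number of slave states. In particular, average response time with any fixed number of request types has a fully polynomial approximation scheme.
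\item \emph{Exact values.} The threshold problem is undecidable for average response time with two request types (Theorem~\ref{th:undec}). With one type, the value is computable in exponential time (Theorem~\ref{th:one}).
\end{enumerate}
For slaves that pay while they wait, as in average response time, the results also hold for the limit inferior (Theorem~\ref{th:liminf}).

\Topic{Related works}
NWA with boundedly many active slaves are studied in~\cite{width}, and a recent tool for emptiness and universality is described in~\cite{quak}.
Average response time with one request type is computed for graphs, Markov chains and game graphs in~\cite{art}.
Truncation methods for controlled queues converge under structural hypotheses on the model~\cite{sennott}; we need no such hypotheses.
The closest work on MDPs concerns long-run probabilities of path properties, where each position contributes at most $1$.
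These are computable for constrained reachability by means of saturation points~\cite{bbps}, and their threshold problem is Positivity-hard for co-safety properties~\cite{pb}.
We borrow saturation points for Theorem~\ref{th:one}. From~\cite{pb} we take the plan of comparing the optimum with a reference scheduler of rational value.
Our randomized rounding is a form of Morris's approximate counting~\cite{morris}.

The main text gives the constructions and the ideas behind them. Complete proofs are in the appendix.

\section{Definitions}

\subsection{Markov decision processes}

\Paragraph{MDPs and schedulers}
An MDP $\M$ over an alphabet $\Sigma$ has finitely many states, one of them initial, and a finite non-empty set of actions in each state.
Each action has a rational probability distribution over pairs of a letter and a successor state.
An \emph{edge} is a state and an action together with an outcome of positive probability, so every path spells a word.
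A \emph{scheduler} chooses actions depending on the history, possibly at random.
An \emph{end component} is a strongly connected sub-MDP that is closed under the outcomes of its actions.

\Paragraph{Known facts}
We use the following two results.
\begin{itemize}
\item[(F1)] The maximal end components are computable in polynomial time. Under every scheduler, almost every path eventually uses only the states and actions of one of them~\cite{bk}.
\item[(F2)] A \emph{shortest-path problem} is a finite MDP with non-negative rational costs and a set of target states. A scheduler is \emph{proper} if it reaches the target almost surely. The existence of a proper scheduler, and the least expected total cost over proper schedulers, are computable in polynomial time. One deterministic memoryless proper scheduler attains this least cost from all states that have a proper scheduler~\cite{bt,dealfaro}.
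\end{itemize}
We also use standard martingale theory~\cite{williams}.

\subsection{Nested weighted automata}

\Paragraph{Syntax}
An NWA $\A$ consists of a deterministic B\"uchi automaton, the \emph{master}, and finitely many deterministic automata on finite words, the \emph{slaves}.
Transition functions may be partial.
Each transition of the master either is silent or invokes one slave.
Transitions of slaves carry weights in $\N$, written in binary.
The initial state of a slave is not accepting, and its accepting states have no outgoing transitions.
We write $Q$ for the set of all non-accepting slave states, and $n=|Q|\ge1$.

\Paragraph{Semantics}
A slave invoked at position $i$ reads the word from its $i$-th letter on, and \emph{terminates} when it enters an accepting state.
We call such an instance of a slave a \emph{token}, and say that it \emph{pays} the weights of its transitions.
A word $w$ is \emph{accepted} if the master accepts it, infinitely many tokens are invoked, and all of them terminate.
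Let $S_m$ be the total amount ever paid by the first $m$ tokens. Then
\[
\A(w)=\limsup_{m\to\infty} S_m/m
\]
if $w$ is accepted, and $\A(w)=\infty$ otherwise.
In the notation of~\cite{nested}, these are the deterministic $(\textsc{LimAvg};\textsc{Sum}^+)$-automata.

\section{Examples}

\begin{example}[Average response time]
The alphabet of $\ART_k$ has requests $r_1,\dots,r_k$, grants $g_1,\dots,g_k$, a letter $g$ that grants all types, and a neutral letter $\#$.
On $r_j$ the master invokes a slave that pays $1$ per letter until it reads $g_j$ or $g$, on which it pays $0$ and terminates.
The slave thus returns the distance from the request to its grant. Here $n=k$.
An MDP over this alphabet can model a server that handles $k$ queues in batches, with random arrivals and switching delays.
\end{example}

\begin{example}[Leftover tokens matter]\label{ex:leftover}
A scheduler may \emph{work}, which emits $a$, or \emph{renew}, which emits $b\,c^m$ for a geometrically distributed $m\ge1$ of mean $2$. It must start by renewing.
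Each $a$ invokes a slave that returns $0$ at once.
Each $c$ invokes a slave that pays $2$ per $c$ and $1$ per $a$, and terminates on $b$.
Every accepted word has value at least $1$.
Alternating one renewal with $N$ working steps gives a value that tends to $2$ as $N$ grows.
Repeating the renewal until $m=1$, and only then working, gives a value that tends to $1$.
So the tokens left by a renewal are never negligible, however rarely it is performed.
\end{example}

\begin{example}[Waiting for free]\label{ex:idle}
A scheduler emits as many requests as it likes, and their tokens wait at no cost.
It then asks for a fair coin toss, which terminates all tokens at cost $0$ each or at cost $1$ each, and starts again.
The optimal value is $1/2$.
With the limit inferior in place of the limit superior, batches of rapidly growing size would achieve $0$.
\end{example}

\section{Decision questions}\label{s:decision}

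\Paragraph{The optimal value}
For an MDP $\M$ and an NWA $\A$, of total size $I$, let
\[
\val(\M,\A)=\inf_\sigma \E^\sigma[\A(w)],
\]
where $\sigma$ ranges over all schedulers.
We ask whether this value is finite, how to approximate it, and how it compares with a rational threshold.

\Paragraph{Configurations}
A \emph{configuration} $c$ consists of a state of $\M$, a state of the master, and the set $U_c\subseteq Q$ of states occupied by active tokens.
The reachable configurations form an MDP $\G$ with at most $I^22^n+1$ states.
An edge on which the master or a token has no transition leads to a rejecting sink.
Every other edge $e$ may invoke a token, and then moves all tokens by a map $f_e\colon Q\to Q\cup\{\top\}$.
Here $\top$ stands for termination, and $f_e(\top)=\top$.
States without a transition are unoccupied, and we map them to $\top$.
Vectors $x\in\N^Q$ count tokens by state, and $|x|$ is the sum of the entries.

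\Paragraph{Live components}
A finite path from $c$ is \emph{clearing} if the composition of its maps sends all of $U_c$ to $\top$.
A clearing path remains clearing when it is extended at either end.
A maximal end component of $\G$ is \emph{live} if it contains an accepting state of the master, an invoking edge, and a clearing path.

\begin{theorem}\label{th:finite}
Deciding whether $\val(\M,\A)$ is finite is \EXPTIME-complete, and in \PTIME{} for fixed $n$.
It is \EXPTIME-hard even to distinguish the value $0$ from the value $\infty$.
\end{theorem}

\Topic{Key ideas}
The value is finite exactly when a live component can be reached almost surely.
For hardness, the slaves store the tape cells of an alternating Turing machine.

\section{Barriers and blocks}\label{s:barriers}

In this section we reduce the optimal value to finite problems, with an explicit error bound.
Fix a live component $C$. All paths and schedulers stay in $C$ unless we say otherwise.
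Let $W\ge1$ bound the weights, let $p\le1/2$ be the least of $1/2$ and the positive probabilities of $\M$, and put
\[
\beta=|C|\,(n+1)^n,\qquad K=4\beta\,p^{-4\beta},\qquad R=8WK^2 .
\]

\subsection{Barriers}

\begin{definition}
The \emph{residue} $\res(\rho)\in\N^Q$ of a path $\rho$ counts the tokens that are invoked on $\rho$ and are still active at its end.
A \emph{barrier} is a clearing path of length less than $\beta$.
A \emph{seed} is a pair $(c,\res(\rho))$, where $\rho$ is a barrier that ends in $c$.
\end{definition}

The next lemma is the form we need of the barrier construction of~\cite{bidirectional}.
Its inequality corresponds to their condition that a barrier does not increase multiplicities.

\begin{lemma}\label{l:barrier}
\emph{(1)} For every clearing path $\rho$ there is a barrier $\rho'$ with the same endpoints and $\res(\rho')\le\res(\rho)$.
\emph{(2)} Start from a seed $(c,y)$ and follow a path to $c'$. Let $x$ count the tokens of $y$ and the newly invoked tokens that are active at the end. Then there is a seed $(c',y')$ with $y'\le x$.
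\end{lemma}

\Paragraph{Resets}
Fix a seed and a barrier that produces it.
For each state of $C$, choose a path of length at most $4\beta$ that starts there, visits an accepting state of the master and an invoking edge, and ends with this barrier.
A \emph{reset} attempts to follow the path chosen for the current state.
Whenever chance departs from the path, it begins a new attempt from the state reached.
After the first successful attempt, the active tokens are exactly those of the seed.
The \emph{default scheduler} performs resets forever.

\subsection{Blocks}

\Paragraph{The block problem}
Start from a seed $(c,y)$.
Call a token \emph{counted} if it belongs to $y$ or is among the next $N$ tokens to be invoked.
The goal is to make $N$ invocations and to terminate all counted tokens, and the cost is the total that the counted tokens pay.
This is a finite shortest-path problem.
Let $J_N$ be its optimal cost, minimized over all seeds.

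\begin{lemma}\label{l:upper}
After any history that ends in $C$, some finite-memory scheduler almost surely produces an accepted word of value at most $(J_N+R)/N$.
\end{lemma}

\begin{lemma}\label{l:lower}
Under every scheduler of $\G$, almost every accepted path that eventually stays in $C$ has value at least $(J_N-R)/N$.
\end{lemma}

\Topic{Key ideas}
For Lemma~\ref{l:upper}, the scheduler alternates optimal blocks with resets to the best seed.
For Lemma~\ref{l:lower}, we cut an arbitrary run into blocks of $N$ invocations.
At each cut, Lemma~\ref{l:barrier} finds a seed among the active tokens.
We carry these few tokens into the next block, which accounts for the effect in Example~\ref{ex:leftover}.
The future payments of all other tokens are charged to the block that has just ended, which accounts for Example~\ref{ex:idle}.
Each block then costs at least $J_N-R$ in expectation.

\begin{theorem}\label{th:reduction}
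For each live component $C$ there is a real number $v(C)$ with $|J_N-N\,v(C)|\le R$ for all $N\ge1$.
Let $\G^+$ be $\G$ with zero costs and, in each state of each live component $C$, an extra action \emph{commit} that leads to the target at cost $v(C)$.
Then $\val(\M,\A)$ is the shortest-path value of $\G^+$, and is $\infty$ if $\G^+$ has no proper scheduler.
Finite-memory schedulers come arbitrarily close to this value.
\end{theorem}

\section{Approximation}\label{s:approx}

Theorem~\ref{th:reduction} shows that a finite optimal value is a computable real.
However, $R$ is doubly exponential in the input, so solving the block problem directly takes doubly exponential time.
We now remove one exponential.

\begin{theorem}\label{th:approx}
Given $\M$ and $\A$ with $\val(\M,\A)<\infty$, and $\eps,\eta\in(0,1)$, one can compute a rational $\tilde v$ with
\[
|\tilde v-\val(\M,\A)|\le \eps\cdot\val(\M,\A)+\eta
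\]
in time $\big(n^n\, I\,\eps^{-1}\log(2/\eta)\big)^{O(n)}$.
\end{theorem}

\Topic{Key ideas}
We store the multiplicities as floating-point numbers with unbiased random rounding, so that each takes only polylogarithmically many values in $N$.
A scheduler sees the rounding errors and could try to exploit them.
But a block has only $O(N)$ tokens, and we can make it very unlikely that any one of them is ever misrepresented.

\Paragraph{The rounded problem}
Let $\gamma=1+\eps$, let $N$ be the least power of two that is at least $\max(\beta,1/\eps,3R/\eta)$, and put
\[
A=4WKN,\qquad \Theta=\lceil \eps^{-1}\log_2(30NA)\rceil,\qquad D=\max\big(\beta,\,16\Theta^2\log_2(16N)\big).
\]
Let $\Gamma$ be the set of integers $i2^k\le 8N$ with $0\le i\le 2D$ and $k\ge0$.
It has at most $L=2D\log_2(16N)$ positive elements.
An integer $z\le 8N$ outside $\Gamma$ lies between two neighbours in $\Gamma$ that are at most $z/D$ apart.
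To \emph{round} $z$ is to choose one of them at random so that the mean is $z$. Elements of $\Gamma$ are left unchanged.

The states of the rounded problem are triples $(c,\tilde x,\tilde m)$, with $c\in C$, $\tilde x\in\Gamma^Q$, and a \emph{clock} $\tilde m\in\Gamma$, $\tilde m\le N$.
It starts in $(c,y,0)$ for a seed $(c,y)$. An edge $e$ of $C$ acts as follows.
\begin{enumerate}
\item If $e$ invokes a token and $\tilde m<N$, add $1$ to $\tilde m$ and to the entry of $\tilde x$ for that token's initial state.
\item Pay the weights of $e$ with multiplicities $\tilde x$.
\item Move $\tilde x$ by $f_e$, adding up entries that meet and dropping those that terminate.
\item Round the clock and all entries independently.
\end{enumerate}
The target states are those with $\tilde m=N$ and $\tilde x=0$.
Every state also has an action \emph{abort}, which leads to the target at cost $A$.
If an entry exceeds $8N$ in step~3, the scheduler is forced to abort.
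Let $\tilde J$ be the optimal cost, minimized over all seeds.

\begin{lemma}\label{l:round}
$\tilde J\le\gamma\,J_{\lceil\gamma N\rceil}+1$ and $J_{\lfloor N/\gamma\rfloor}\le\gamma\,\tilde J+1$.
\end{lemma}

Together with Theorem~\ref{th:reduction}, this shows that $\tilde J/N$ approximates $v(C)$.

\begin{remark}[Parametrized complexity]
For fixed $n$, the time in Theorem~\ref{th:approx} is polynomial in $I$, $1/\eps$ and $\log(1/\eta)$.
Every word has value at least $1$ under $\ART_k$.
Taking $\eta=\eps$ therefore gives a fully polynomial approximation scheme for each fixed $k$.
\end{remark}

\section{Exact values}\label{s:exact}

The error in Theorem~\ref{th:approx} cannot be removed, even for a fixed NWA and a fixed threshold.

\begin{theorem}\label{th:undec}
Let $\theta=3641/161$. Given $\M$, deciding whether $\val(\M,\ART_2)<\theta$ is $\Sigma^0_1$-complete, and deciding whether $\val(\M,\ART_2)\le\theta$ is $\Pi^0_1$-complete.
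\end{theorem}

\Topic{Key ideas}
Requests of both types arrive at random. Let $x$ and $y$ be the numbers pending.
At each step the scheduler declares whether $x>y$ and whether $x\ge2y$.
A random audit serves one queue early according to the declaration, in such a way that the truth is the best answer.
The cost under truthful declarations is a fixed rational number.
A finite monitor uses the declarations to check whether the arrivals happen to encode a halting computation.
If they do, it changes the cost by an amount too small to make lying worthwhile.

\begin{theorem}\label{th:one}
If $\val(\M,\ART_1)$ is finite, it is rational and computable in exponential time.
\end{theorem}

\Topic{Key ideas}
Once exponentially many requests are pending, every optimal block scheduler minimizes the expected time to the next grant.
Each further request can then be charged its expected waiting time on arrival, which leaves a finite MDP.

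\section{Extensions}\label{s:ext}

\Paragraph{The limit inferior}
Later papers~\cite{width,bidirectional} define the long-run average as $\liminf S_m/m$.
Example~\ref{ex:idle} shows that this can change the optimum.
Say that an NWA \emph{never idles} if every slave transition into a non-accepting state has positive weight. Each $\ART_k$ has this property.

\begin{theorem}\label{th:liminf}
If $\A$ never idles, the limit inferior and the limit superior give the same optimal value over every MDP.
\end{theorem}

Hence Theorem~\ref{th:approx} for such NWA, and Theorems~\ref{th:undec} and~\ref{th:one}, hold under both conventions.

\section{Discussion and Conclusion}

\Topic{Discussion}
Table~\ref{tab} collects the results.
Over graphs and Markov chains, the threshold problem for these NWA is decidable~\cite{nested,prob}.
Combining choice with chance makes it undecidable, but leaves the value approximable.

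\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
NWA & Finiteness & Approximation & Exact threshold\\
\hline
arbitrary & \EXPTIME-complete & exponential time, \EXPTIME-hard & undecidable\\
fixed $n\ge2$ & \PTIME & polynomial in $I$, $1/\eps$, $\log(1/\eta)$ & undecidable\\
$\ART_1$ & \PTIME & polynomial in $I$, $1/\eps$ & in \EXPTIME\\
\hline
\end{tabular}
\caption{The optimal expected value of an NWA over an MDP.}\label{tab}
\end{table}

\Topic{Concluding remarks}
Barriers were designed to shorten the memory of a single run, and they serve equally well as regeneration points of a controlled random process.
Our algorithm does not cover backward-walking slaves, or the limit inferior for slaves that can wait for free.
In both cases a scheduler can profit from blocks of rapidly growing length, and we leave their approximation open.

\appendix
\section*{Appendix}

The proofs follow the order of the main text.
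Appendix~\ref{a:decision} uses Theorem~\ref{th:reduction}, whose proof in Appendix~\ref{a:barriers} is independent of it.

\section{Proofs from Section~\ref{s:decision}}\label{a:decision}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
By Theorem~\ref{th:reduction}, the value is finite if and only if $\G^+$ has a proper scheduler.
This does not depend on the numbers $v(C)$.
The existence of a clearing path is a reachability question in the product of a component with $2^Q$.
So (F1) and (F2) give an algorithm polynomial in $I$ and $2^n$.

For hardness, take an alternating Turing machine that uses polynomial space and halts on every branch. Acceptance by such machines is \EXPTIME-hard~\cite{cks}.
The MDP works in rounds.
A round starts with one letter per tape cell, which invokes a slave storing the initial content of that cell.
The MDP then keeps the control state and the head position $i$.
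The scheduler claims the scanned symbol $b$ and resolves existential choices, and chance resolves universal ones.
A step that writes $b'$ emits the letter $(i,b,b')$.
The slave of cell $i$ has a transition on this letter only if it stores $b$, and it then stores $b'$. The other slaves ignore the letter.
On acceptance the MDP emits $\#$, which terminates all slaves and starts a new round.
On rejection it emits a letter on which the master has no transition.
The master requires infinitely many $\#$, and all weights are $0$.

If the machine accepts, truthful claims and a winning strategy give value $0$.
Otherwise, under any scheduler, the first round contains a false claim or a rejection with positive probability, and the value is $\infty$.
\end{proof}

\section{Proofs from Section~\ref{s:barriers}}\label{a:barriers}

\subsection{Barriers and resets}

\begin{proof}[Proof of Lemma~\ref{l:barrier}]
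(1) Let $\rho=e_1\cdots e_\ell$ visit $c_0,\dots,c_\ell$, and let $F_t=f_{e_\ell}\circ\dots\circ f_{e_{t+1}}$.
There are at most $\beta$ pairs $(c_t,F_t)$.
If $\ell\ge\beta$, two of them coincide, say at $t<t'$. Delete $e_{t+1}\cdots e_{t'}$.
A token in state $q$ after $t$ edges now ends in $F_{t'}(q)=F_t(q)$, as it did before.
Tokens invoked after $e_{t'}$ are unaffected.
So the shorter path is clearing, and its residue only loses the tokens invoked on the deleted edges.
Repeat until the length is less than $\beta$.

(2) Let the barrier $\rho$ produce the seed, and let $\pi$ be the path that is followed.
Then $\rho\pi$ is clearing and $x=\res(\rho\pi)$. Apply (1).
\end{proof}

Every seed $(c,y)$ has $|y|<\beta$. Since $C$ is strongly connected, every $c\in C$ occurs in some seed.

For $x$ supported in $U_c$, let $\Phi(c,x)$ be the least expected total that the tokens $x$ pay from $c$, over schedulers that terminate them almost surely.
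The block problem decomposes at the $N$-th invocation:
\begin{equation}\label{eq:block}
J_N=\min\ \E\big[\text{payments of counted tokens through the $N$-th invoking edge}+\Phi(c,x)\big].
\end{equation}
Here $c$ and $x$ are the configuration and the counted tokens after that edge.
The minimum is over seeds and over schedulers that make $N$ invocations almost surely.

\begin{lemma}\label{l:times}
\begin{enumerate}
\item[(a)] The duration of a reset has mean at most $K$ and second moment at most $2K^2$. The same holds for some finite-memory scheduler that attains $\Phi(c,x)$.
\item[(b)] Under the default scheduler, the expected remaining payment of any token is at most $2WK$.
\item[(c)] If $y\le x$, then $\Phi(c,x)\le\Phi(c,x-y)+2WK|y|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each attempt lasts at most $4\beta$ steps and succeeds with probability at least $p^{4\beta}$.
The moments of the geometric distribution give the bounds.
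Next, $\Phi(c,x)$ is the value of a shortest-path problem with at most $\beta$ states, each a configuration together with the map composed so far.
Take a memoryless optimal proper scheduler from (F2).
From every state it can reach, it hits the target within $\beta$ steps with probability at least $p^\beta$. The same bounds follow.

(b) A token is terminated by the first successful attempt that starts later. This takes at most $4\beta+K\le2K$ steps in expectation.

(c) Use the scheduler from (a) for $x-y$, and then perform a reset. The tokens $y$ stay active for at most $2K$ steps in expectation.
\end{proof}

\subsection{The two bounds}

\begin{proof}[Proof of Lemma~\ref{l:upper}]
Take a seed that attains $J_N$, and reset to it. Then repeat the following \emph{epoch}.
\begin{enumerate}
\item[(i)] Play optimally for~\eqref{eq:block} through the $N$-th invocation.
\item[(ii)] Terminate the active tokens optimally, as in Lemma~\ref{l:times}(a).
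\item[(iii)] Reset to the seed.
\end{enumerate}
This needs finite memory.
Every epoch starts with exactly the tokens of the seed, so the epochs are independent and identically distributed.
Each epoch ends almost surely, visits an accepting state, and terminates all tokens invoked before it.
Hence the word is almost surely accepted.

Let $X_k$ be the total paid during epoch $k$. The counted tokens contribute $J_N$ in expectation.
If (ii) and (iii) together last $T$ steps, they invoke at most $T$ tokens, each of which pays at most $WT$ within the epoch.
Lemma~\ref{l:times}(a) gives $\E[T^2]\le8K^2$, so $\E[X_k]\le J_N+R$.

Suppose the $m$-th token is invoked in epoch $k$.
Then $m\ge(k-1)N$ and $S_m\le X_0+X_1+\dots+X_{k+1}$, where $X_0<\infty$ is the total paid before the first epoch.
The strong law of large numbers completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:lower}]
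We may assume $J_N>R$. Fix a scheduler $\sigma$ of $\G$.
An accepted path that eventually stays in $C$ has a prefix that ends with a clearing path of $C$, and after which the path never leaves $C$.
There are countably many finite histories, so we may condition on one such prefix.
Let it contain $m_0$ invocations.

\Topic{Blocks and charges}
The tokens active after the prefix form the residue of a clearing path.
By Lemma~\ref{l:barrier}(1), some of them form a seed. These are \emph{carried} into block $1$.
Block $j$ lasts through its $N$-th invocation, and its counted tokens are those carried into it and those invoked in it.
At its end, Lemma~\ref{l:barrier}(2) gives a seed among the active counted tokens, which we choose by a fixed rule and carry into block $j+1$.
The other active counted tokens are \emph{released}.

The \emph{charge} $Z_j$ is the total paid by the counted tokens during block $j$, plus the total paid afterwards by the tokens it releases.
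A released token is never counted again, so no payment is charged twice. Thus
\begin{equation}\label{eq:charges}
Z_1+\dots+Z_k\le S_{m_0+kN}.
\end{equation}
Block $j$ \emph{completes} if it ends, its released tokens terminate, and the path stays in $C$ until then.
Fix an integer $T\ge J_N$.
Put $Z_j^T=\min(Z_j,T)$ if block $j$ completes, and $Z_j^T=T$ otherwise.
Let $\tau_j$ be the time at which block $j$ starts, with $\tau_j=\infty$ if the path leaves $C$ or stops invoking before then.
Let $\mathcal F_t$ denote the history up to time $t$. We claim that
\begin{equation}\label{eq:claim}
\E[Z_j^T\mid\mathcal F_{\tau_j}]\ \ge\ b:=\frac{J_N-R}{1+B/T},\qquad\text{where } B=3WK(\beta+N).
\end{equation}

\Topic{Proof of the claim}
If $\tau_j=\infty$, then $Z_j^T=T\ge b$. Otherwise, condition on the history up to $\tau_j$.
Let $\sigma_h$ follow $\sigma$, but switch to the default scheduler if one of the following happens before the block has completed with charge below $T$:
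the charge reaches $T$; $\sigma$ selects an action outside $C$; or $h$ steps have passed.
Under $\sigma_h$ the block completes almost surely.

Suppose it ends in $c$ with counted tokens $x$, of which $y$ are carried on.
By Lemma~\ref{l:times}(c), the released tokens pay in expectation at least
\[
\Phi(c,x-y)\ge\Phi(c,x)-2WK\beta\ge\Phi(c,x)-R .
\]
So~\eqref{eq:block} gives $\E^{\sigma_h}[Z_j]\ge J_N-R$.

If there is no switch, the charge under $\sigma_h$ equals $Z_j^T$.
At a switch, the charge so far is at most $T+W(\beta+N)$.
By Lemma~\ref{l:times}(b), the expected total charge is then at most $T+B$.
A switch of the first two kinds implies $Z_j^T=T$ under $\sigma$.
The probability of a switch of the third kind together with $Z_j^T<T$ tends to $0$ as $h\to\infty$, because $Z_j^T<T$ implies completion in finite time.
Letting $h\to\infty$ and using Markov's inequality,
\[
J_N-R\le\E[Z_j^T]+B\Pr[Z_j^T=T]\le(1+B/T)\,\E[Z_j^T].
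\]
This proves~\eqref{eq:claim}.

\Topic{From expectations to paths}
Let $Y=\limsup_k\frac1k\sum_{j\le k}Z_j^T$.
For fixed $t$ we have $\tau_j\ge t$ whenever $j>t$, and hence $\E[Z_j^T\mid\mathcal F_t]\ge b$.
The variables are bounded, so the reverse Fatou lemma gives $\E[Y\mid\mathcal F_t]\ge b$.
By L\'evy's upward theorem, $Y\ge b$ almost surely.

On an accepted path that stays in $C$, every block completes, so $Z_j^T\le Z_j$.
By~\eqref{eq:charges}, the value of such a path is almost surely at least $b/N$. Let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reduction}]
Apply Lemma~\ref{l:lower} to a scheduler that reaches $C$ with positive probability and then follows Lemma~\ref{l:upper}.
This gives $(J_N-R)/N\le(J_{N'}+R)/N'$ for all $N$ and $N'$.
For $N=N'$ the two sides differ by $2R/N$.
Hence the supremum of the left side equals the infimum of the right side. Call this number $v(C)$. Then $|J_N-Nv(C)|\le R$.

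Suppose $\G^+$ has a proper scheduler, and take an optimal memoryless one.
When it commits in $C$, continue as in Lemma~\ref{l:upper}, which gives value at most $v(C)+2R/N$.
As $N\to\infty$, these finite-memory schedulers show that $\val(\M,\A)$ is at most the value of $\G^+$.

Conversely, let $\sigma$ have finite expected value. Then almost every path is accepted.
By (F1), it eventually stays in a maximal end component $C_\infty$, and acceptance forces $C_\infty$ to be live.
By Lemma~\ref{l:lower} for all $N$, the value of the path is almost surely at least $v(C_\infty)$.
In $\G^+$, follow $\sigma$ and commit at the first time after $t$ at which this is possible.
This scheduler is proper, and its cost tends to $\E^\sigma[v(C_\infty)]$ as $t\to\infty$.
So the value of $\G^+$ is at most $\E^\sigma[\A(w)]$.
\end{proof}

\section{Proofs from Section~\ref{s:approx}}

\subsection{The rounding error}

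In a run of the rounded problem, the \emph{tracked} tokens are those of the seed and those invoked while $\tilde m<N$.
Give each a \emph{multiplier}, initially $1$.
Whenever the entry that contains the token is rounded from $z$ to $z'$, multiply it by $z'/z$.
Give each tracked token outside the seed a second multiplier, which follows the rounding of the clock in the same way.
By induction, $\tilde x(q)$ is the sum of the first multipliers of the tracked tokens in $q$, and $\tilde m$ is the sum of all second multipliers.
The run \emph{fails} at the first step after which some multiplier lies outside $[1/\gamma,\gamma]$.

\begin{lemma}\label{l:fail}
Under every scheduler, the run fails with probability at most $1/A$.
Up to and including the failing step, at most $\lceil\gamma N\rceil$ invoked tokens are tracked, and no entry exceeds $8N$.
\end{lemma}

\begin{proof}
Suppose $m$ invoked tokens are tracked and the run has not failed. Then
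\begin{equation}\label{eq:clock}
m/\gamma\le\tilde m\le\gamma m .
\end{equation}
A further token is tracked only if $\tilde m<N$, and hence only if $m<\gamma N$.
So at most $\lceil\gamma N\rceil\le2N$ invoked tokens are tracked.
Entries before rounding are at most $\gamma(\beta+2N)\le6N$, and at most $\beta+4N\le5N$ multipliers can cause the failure.

Fix one multiplier $\mu$.
The entry it follows never decreases, since that entry lies in $\Gamma$ and is only added to before the next rounding.
Each upward rounding strictly increases the entry, so there are at most $L$ upward roundings.

Consider one rounding, which goes up with probability $\pi$, and let $\chi$ be the indicator that it does.
It multiplies $\mu$ by $1+u$, where $u=d(\chi-\pi)$ for some $0\le d\le1/D$.
Thus $\E[u]=0$ and $\E[u^2]\le\pi/D^2$.
Let $\lambda\in\{\Theta,-\Theta\}$ and $\alpha=4\Theta^2/D^2\le1/4$.
Since $|u|\le1/(4\Theta)$, Taylor's formula and Bernoulli's inequality give
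\[
\tfrac34\le(1+u)^\lambda\le1+\lambda u+3\lambda^2u^2 .
\]
Therefore
\[
\E\big[(1+u)^\lambda(1-\alpha)^\chi\big]\le1+\frac{3\Theta^2\pi}{D^2}-\frac34\,\alpha\pi=1 .
\]
So $\mu^\lambda(1-\alpha)^{\#\text{upward roundings}}$ is a non-negative supermartingale that starts at $1$.
By the choice of $D$, we have $(1-\alpha)^L\ge e^{-2\alpha L}\ge1/e$.
The maximal inequality, applied for both signs of $\lambda$, shows that $\mu$ ever leaves $[1/\gamma,\gamma]$ with probability at most
\[
2e\,\gamma^{-\Theta}\le2e\cdot2^{-\eps\Theta}\le\frac{2e}{30NA}.
\]
A union bound over $5N$ multipliers finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:round}]
Payments precede rounding.
So, up to and including the failing step, the rounded payments and the true payments of the tracked tokens are within a factor $\gamma$ of each other.

For the first inequality, follow an optimal scheduler for the block problem with $\lceil\gamma N\rceil$ invocations, and abort if the run fails.
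If it does not fail, then by~\eqref{eq:clock} the clock reaches $N$ within that many invocations.
So all tracked tokens are counted, and the target is reached almost surely.
The expected cost is at most $\gamma J_{\lceil\gamma N\rceil}+A\cdot(1/A)$.

For the second inequality, let $N'=\lfloor N/\gamma\rfloor$.
In the block problem with $N'$ invocations, simulate an optimal scheduler of the rounded problem, drawing the roundings privately.
Switch to the default scheduler when it aborts or when the run fails.
By~\eqref{eq:clock}, without failure the clock cannot reach $N$ before $N'$ invocations.
So every counted token invoked before the switch is tracked, and reaching the rounded target completes the block.
After a switch, the counted tokens pay at most $2WK(\beta+N)\le A$ in expectation, by Lemma~\ref{l:times}(b).
An abort is also charged $A$ in the rounded problem, and a failure has probability at most $1/A$.
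Hence $J_{N'}\le\gamma\tilde J+1$.
\end{proof}

\subsection{The proof of Theorem~\ref{th:approx}}

\begin{proof}
Write $v=v(C)$. By Lemma~\ref{l:round} and Theorem~\ref{th:reduction},
\[
\frac{(N/\gamma-1)v-R-1}{\gamma}\ \le\ \tilde J\ \le\ \gamma\big((\gamma N+1)v+R\big)+1 .
\]
Since $N\ge1/\eps$ and $N\ge3R/\eta$, we obtain $|\tilde J/N-v|\le5\eps v+\eta$.
Run the construction with $\eps/5$ for every live component, and use the resulting numbers as the commit costs of $\G^+$.
A proper scheduler commits exactly once, so the value of $\G^+$ is approximated with the same guarantee.

It remains to bound the time. We have $\beta\le I^22^n(n+1)^n$ and
\[
\log N=O\big(\beta I+\log(1/\eps)+\log(1/\eta)\big),\qquad L=O\big(\eps^{-2}\log^4N\big).
\]
The rounded problem has $O(|C|(L+1)^{n+1})$ states.
Each edge of $C$ gives at most $2^{n+1}$ outcomes, and all numbers have $O(n\log N)$ bits.
The seeds are found by a graph search over the current configuration, the image of the initial set $U_c$, the residue and the length.
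This graph has at most $|C|\,2^n\beta^{n+1}$ vertices.
Now (F1) and (F2) give the stated bound.
\end{proof}

\section{Proofs from Section~\ref{s:exact}}

\subsection{The proof of Theorem~\ref{th:undec}}

\begin{proof}
Finiteness is decidable and a finite value is a computable real, so the two problems lie in $\Sigma^0_1$ and $\Pi^0_1$.
For hardness we reduce from the halting problem for two-counter machines started with zero counters~\cite{minsky}.
Fix $\zeta\in\{1/200,-1/200\}$.

\Topic{Rounds}
The MDP works in rounds. Let $x$ and $y$ be the numbers of letters $r_1$ and $r_2$ emitted so far in the round.
At each step, the scheduler declares whether $x>y$ and whether $x\ge2y$.
Then chance emits $r_1$ with probability $10/23$, emits $r_2$ with probability $12/23$, or starts an \emph{audit} with probability $1/23$.
The audit picks one of the two current declarations uniformly.
It emits a grant as in the following table, and emits $\#$ with the remaining probability.
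\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
declaration & grant & extra & expected saving\\
\hline
$x>y$ & $g_1$ with probability $1/2$ & $0$ & $x/2$\\
$x\le y$ & $g_2$ with probability $1/2$ & $1/4$ & $y/2+1/4$\\
\hline
$x\ge2y$ & $g_1$ with probability $1/2$ & $1/4$ & $x/2+1/4$\\
$x<2y$ & $g_2$ with probability $1$ & $0$ & $y$\\
\hline
\end{tabular}
\end{center}
The round ends with $g\,r_1\,g$ or with $g\,r_1\,\#\,g$.
The shorter ending has probability $1/2$, plus the extra from the table, plus $\zeta$ if the monitor below is in its state \emph{halted}.
A grant in the audit saves one step for each request it serves, and the shorter ending saves one step.
The last column is the expected saving from the grant and the extra.
In both pairs of rows, the true declaration saves at least $1/4$ more than the false one.

\Topic{The monitor}
The MDP contains a finite automaton that reads the declarations and the requests before the audit, and is restarted in each round.
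It stores the current instruction of the machine and $x\bmod15$.
It expects a certain sequence of letters, and enters a dead state at the first unexpected one.

It first expects $r_1r_2$, which leads to $(x,y)=(1,1)$.
A point $(z,z)$ with $z=2^i3^{c_1}5^{c_2}$ encodes the counter values $c_1,c_2$, so $x\bmod 15$ answers the zero tests.
On the halting instruction, the monitor moves on the next request to the absorbing state \emph{halted}.
Otherwise, let $P\in\{3,5\}$ be the prime of the counter concerned.
Put $(a,b)=(P,1)$ for an increment, $(8,P)$ for a decrement, and $(2,1)$ for a test that finds zero.
The monitor expects copies of $r_1^{2a-b}r_2^{a-b}$ until the declaration at the end of a copy says $x\ge2y$.
It then expects letters $r_2$ until the declaration says $x\le y$, and passes to the next instruction.

Suppose the declarations are true.
After $k$ copies, $x-2y=kb-z$, so the first stage ends at $(2az/b,\,az/b)$.
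The second stage ends at $(2az/b,\,2az/b)$, which encodes the correct new counter values.
Let $H$ be the probability that the monitor is in \emph{halted} at the audit, under true declarations.
Then $H>0$ if and only if the machine halts.

\Topic{The cost of a truthful round}
Let $m=x+y$ at the audit. It is geometric with $\E[m]=22$ and $\E[m^2]=990$, and $\E[y]=12$.
Without any saving, the response times in a round sum to $m(m+3)/2+2$, which has mean $530$.

For $j=1,2$ and an integer $k\ge0$, the generating function of $x-jy$ at the audit gives
\[
\Pr[x-jy=k]=\frac1{2\pi i}\oint_{|u|=1}\frac{u^k\,du}{23u-10-12u^{j+1}} .
\]
By Rouch\'e's theorem, the denominator has exactly one zero in the unit disc. It is $2/3$ for $j=1$ and $1/2$ for $j=2$.
Taking residues,
\[
\Pr[x-y=k]=\tfrac17\big(\tfrac23\big)^k,\qquad \Pr[x-2y=k]=\tfrac1{14}\big(\tfrac12\big)^k .
\]
So the expected savings of the two audits under true declarations are
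\begin{align*}
\E\max\big(\tfrac x2,\tfrac y2+\tfrac14\big)&=6+\tfrac14+\tfrac1{14}\sum_{k\ge1}\big(k-\tfrac12\big)\big(\tfrac23\big)^k=\tfrac{185}{28},\\
\E\max\big(\tfrac x2+\tfrac14,\,y\big)&=12+\tfrac1{28}\sum_{k\ge0}\big(k+\tfrac12\big)\big(\tfrac12\big)^k=\tfrac{339}{28}.
\end{align*}
The expected cost of a truthful round is therefore
\[
c^*=530-\tfrac12\big(\tfrac{185}{28}+\tfrac{339}{28}\big)-\tfrac12-\zeta H=\tfrac{3641}{7}-\zeta H .
\]

\Topic{Lying does not help}
The requests before the audit, and the time of the audit, do not depend on the scheduler.
Let $q$ be the probability that some declaration in a round is false.
A false declaration is audited with probability $1/46$, and then loses at least $1/4$.
So the expected saving from the table drops by at least $q/184$.
The probability of \emph{halted} changes by at most $q$, which gains at most $q/200$.
Hence, after any history, the next round has expected cost at least $c^*$.

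\Topic{The value}
The costs of rounds have uniformly bounded second moments.
The numbers of requests in the rounds are independent and identically distributed, with mean $23$.
By the strong law for martingale differences, $\liminf S_m/m\ge c^*/23$ almost surely under every scheduler.
Under the truthful scheduler, the limit exists and equals $c^*/23$. Thus
\[
\val(\M,\ART_2)=\theta-\zeta H/23 .
\]
For $\zeta>0$, the value is below $\theta$ if and only if the machine halts.
For $\zeta<0$, it is at most $\theta$ if and only if the machine does not halt.
\end{proof}

\subsection{The proof of Theorem~\ref{th:one}}

\begin{proof}
By Theorem~\ref{th:reduction} and (F2), it suffices to compute $v(C)$ for a live component $C$.
Here $n=1$, so vectors are numbers, $\beta$ is polynomial, and $K$ and $R$ are exponential.

Let $d(c)=\Phi(c,1)\le K$ if $U_c\neq\emptyset$, and let $d(c)=0$ otherwise.
When $U_c\ne\emptyset$, call an action at $c$ \emph{greedy} if it attains the minimum in the Bellman equation for $d(c)$.
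By (F2), every other action exceeds the minimum by at least some computable $\Delta\ge2^{-\mathrm{poly}(I)}$.
While only greedy actions are used, the payment of a token plus $d$ is a martingale, and each step without a grant costs $1$.
So a grant occurs almost surely, and the token pays exactly $d(c)$ in expectation.

\Topic{Saturation}
Consider the block problem at $c$, with $x\ge\beta$ counted tokens and $m$ invocations left. Put $J_0=0$.
Terminating these tokens optimally, resetting, and playing an optimal block costs at most $x\,d(c)+R+J_m$, as in the proof of Lemma~\ref{l:upper}.

Now suppose the first action is not greedy.
Set aside fewer than $\beta$ of the tokens to form a seed at $c$.
These and the $m$ new tokens pay at least $J_m$, and the others pay at least $(x-\beta)(d(c)+\Delta)$.
So this action is not optimal once $x\ge x_0:=\beta+1+\lfloor(\beta K+R)/\Delta\rfloor$.

\Topic{A finite MDP}
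Let $C'$ have the states $(c,x)$ with $0\le x\le x_0$, where $x>0$ if and only if $U_c\ne\emptyset$.
At $x=x_0$ only greedy actions are allowed.
An edge costs what the tokens pay on it.
If an edge into $c'$ would raise $x$ above $x_0$, it costs an additional $d(c')$, and $x$ stays at $x_0$.
This is exactly the expected future payment of the omitted token, because actions remain greedy until the next grant.
By saturation and~\eqref{eq:block}, $J_N$ differs by at most $x_0K$ from the least expected cost of making $N$ invocations in $C'$ from a seed.

\Topic{A linear program}
Minimize the expected cost over non-negative flows on the state--action pairs of $C'$, subject to flow conservation and to an invocation rate of $1$.
This program is feasible: arbitrarily many invocations can be made almost surely, so some end component of $C'$ contains an invocation.
Its optimum $v'$ is rational and computable in exponential time.
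By duality there is a function $h$ on the states such that every action at a state $s$, with random successor $s'$, satisfies
\[
\E\big[\text{cost}-v'\cdot\mathbf 1_{\text{invocation}}+h(s')\big]\ge h(s),
\]
with equality on the support of an optimal flow.
Summing up to the $N$-th invocation, with monotone convergence, gives $J_N\ge v'N-O(1)$.

Conversely, the stationary scheduler of an optimal flow has a recurrent class that contains an invocation.
This class contains a grant, since otherwise all its states would have $x=x_0$ and use greedy actions forever.
So it contains a state $(c,0)$, which is a seed.
From there the inequality above is always an equality, and $J_N\le v'N+O(1)$.
Hence $v(C)=v'$.
\end{proof}

\section{Proofs from Section~\ref{s:ext}}

\begin{proof}[Proof of Theorem~\ref{th:liminf}]
Lemma~\ref{l:upper} also bounds the limit inferior.
So it suffices to prove Lemma~\ref{l:lower} for the limit inferior, after which the proof of Theorem~\ref{th:reduction} applies unchanged.
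We use the notation from the proof of that lemma.

If a released token is still active $T$ steps after the end of block $j$, it has paid at least $T$, and so $Z_j^T=T$.
Thus $Z_j^T$ is determined $T$ steps after the end of the block, and is $\mathcal F_{\tau_{j+T+1}}$-measurable.
Split the indices $j$ into residue classes modulo $T+1$.
On each class, \eqref{eq:claim} and the strong law for bounded martingale differences apply. Together they give
\[
\liminf_k\frac1k\sum_{j\le k}Z_j^T\ge b\qquad\text{almost surely.}
\]
Since $S_m$ is non-decreasing, \eqref{eq:charges} yields $\liminf S_m/m\ge b/N$ on almost every accepted path that stays in $C$.
Let $T\to\infty$.
\end{proof}

\end{document}
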